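\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }
\newcommand{\tm}{\widetilde m}
\newcommand{\tb}{\widetilde b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rainbow matchings of every size in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\ge 3$ and $1\le d\le k-1$, and let $n$ be sufficiently large. For $n\equiv 0\pmod k$, we determine the exact minimum $d$-degree that forces a rainbow perfect matching in a family of $n/k$ $k$-uniform hypergraphs on $[n]$. More generally, we find the threshold for rainbow matchings of size $s$ asymptotically for every $s\le n/k$, and exactly when $d\le 0.7k$, or $n-ks\le 1$, or $n-ks\ge k-d$. The asymptotic formula involves random walks on finite abelian groups, and it disproves a conjecture of Han on near perfect matchings. The rainbow and ordinary thresholds coincide for perfect matchings, but they can differ when $n=ks+1$.
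\end{abstract}

\section{Introduction}

A {\it $k$-graph} $H$ consists of a vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$, called {\it edges}. A {\it matching} is a set of disjoint edges, and it is {\it perfect} if it covers $V(H)$. We write $\nu(H)$ for the largest size of a matching. For $T\subseteq V(H)$, let $N_H(T)=\{e\setminus T: T\subseteq e\in E(H)\}$. The {\it minimum $d$-degree} $\delta_d(H)$ is the least value of $|N_H(T)|$ over all $d$-sets $T$. Throughout the paper, $[n]=\{1,\ldots,n\}$ and
\[
k\ge 3,\qquad 1\le d\le k-1,\qquad 1\le s\le n/k,\qquad \ell=k-d,\qquad r=n-ks.
\]

Let $m_d^s(k,n)$ be the least $m$ such that every $k$-graph on $[n]$ with minimum $d$-degree at least $m$ has a matching of size $s$. For large $n$, the value of $m_d^{n/k}(k,n)$ was found by R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS} for $d=k-1$, by Treglown and Zhao \cite{TZ} for $d\ge k/2$, and in \cite{KOT,Kh3,Kh4} for $d=1$ and $k\in\{3,4\}$. Following the proof of Feige's conjecture \cite{Fu,NW}, Han, Lu, Wang, and Yuan \cite{HLWY} settled all pairs $(k,d)$.

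Smaller matchings were studied by K\"uhn, Osthus, and Townsend \cite{KOTo}. Chang, Ge, Han, and Wang \cite{CGHW}, improving on \cite{LYY1}, determined $m_d^s(k,n)$ for $d\ge k/2$ and $s\le\lfloor n/k\rfloor-1$. Frankl, Lu, Ma, and Wu \cite{FLMW} did so for $(k,d)\in\{(5,1),(6,2)\}$ and all $s$. Han \cite{Han} conjectured an asymptotic formula for $s=\lfloor n/k\rfloor$ and proved it in several cases.

A {\it rainbow matching} for a family ${\cal F}=\{F_1,\ldots,F_s\}$ of $k$-graphs on $[n]$ consists of disjoint edges $e_i\in E(F_i)$, $i\in[s]$. Let $\tm_d^s(k,n)$ be the least $m$ such that ${\cal F}$ admits a rainbow matching whenever $\delta_d(F_i)\ge m$ for all $i$. Taking all $F_i$ equal shows that $\tm_d^s(k,n)\ge m_d^s(k,n)$. For $s=n/k$, the two thresholds agree asymptotically by a result of Cheng, Han, Wang, and Wang \cite{CHWW}. The exact value of $\tm_d^{n/k}(k,n)$ was obtained by Lu, Yu, and Yuan \cite{LYY2} for $(k,d)=(3,1)$, by Lu, Wang, and Yu for $(k,d)=(4,1)$ \cite{LWY} and for $d=k-1$ \cite{LWY2}, and by You \cite{You} for $d\ge k/2$.

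Two constructions give lower bounds. The {\it space barrier} consists of all $k$-sets meeting $[s-1]$. It has no matching of size $s$, and its minimum $d$-degree is
\[
\sigma(n,s):={n-d\choose \ell}-{n-d-s+1\choose \ell}.
\]
For $A\subseteq[n]$ and an integer $a$, let $\cB(A,a)$ consist of the $k$-sets $e$ with $|e\cap A|\equiv a\pmod{r+2}$. We call $\{\cB(A,a_1),\ldots,\cB(A,a_s)\}$ a {\it cyclic barrier} if
\[
|A|-(a_1+\cdots+a_s)\equiv -1\pmod{r+2}.
\]
Such a family admits no rainbow matching, since the $r$ uncovered vertices would have to include $r+1$ vertices of $A$. The barrier is {\it pure} if all $a_i$ are congruent modulo $r+2$; this is the construction of \cite{Han}, and for $r=0$ it is the usual parity construction. Let $\tb(n,s)$ and $b(n,s)$ be the maximum of $\min_i\delta_d(\cB(A,a_i))$ over all cyclic barriers and over all pure ones, respectively.

Our first result settles the problem for rainbow perfect matchings. The main theorem of \cite{LWY} is the case $(k,d)=(4,1)$, and the statement about $m_d^{n/k}(k,n)$ is the theorem of \cite{HLWY}.

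\begin{theorem}\label{perfect}
For all sufficiently large $n\equiv 0\pmod k$,
\[
\tm_d^{n/k}(k,n)=m_d^{n/k}(k,n)=\max\{\sigma(n,n/k),\,b(n,n/k)\}+1.
\]
In particular, $k$-graphs $F_1,\ldots,F_{n/k}$ on $[n]$ admit a rainbow matching if $\delta_1(F_i)>{n-1\choose k-1}-{n-n/k\choose k-1}$ for all $i$.
\end{theorem}

For general $s$ we need further barriers. If $S$ is a subset of an abelian group, let $jS$ be the set of sums of $j$ elements of $S$, with repetition allowed, so that $0S=\{0\}$. Define
\[
\theta(\ell,r)=\sup_{G,\mu}\ \min_{g\in G}\mu^{*\ell}(g).
\]
Here $G$ ranges over finite abelian groups, $\mu$ ranges over probability measures on $G$ whose support $S$ satisfies $rS\ne G$, and $\mu^{*\ell}$ is the law of the sum of $\ell$ independent samples from $\mu$. Restricting to $G=\mathbb Z_{r+2}$ and $S\subseteq\{0,1\}$ gives
\[
\theta_0(\ell,r)=\max_{0\le p\le1}\ \min_j\ \mathbb P\big(Bi(\ell,p)\equiv j \pmod{r+2}\big).
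\]
We shall see that
\begin{equation}\label{theta}
\theta(\ell,r)\le \frac1{r+2},\qquad\mbox{and}\qquad \theta(\ell,r)=0\ \mbox{ for } r\ge\ell.
\end{equation}

\begin{theorem}\label{main}
Let $n$ be sufficiently large in terms of $k$.
\begin{itemize}
\item[$(i)$] Uniformly in $s$, both $m_d^s(k,n)$ and $\tm_d^s(k,n)$ are
\[
\Big(\max\big\{1-(1-s/n)^{\ell},\ \theta(\ell,r)\big\}+o(1)\Big){n-d\choose \ell}.
\]
\item[$(ii)$] If $\theta(\ell,r)<1-(1-1/k)^\ell$, then $m_d^s(k,n)=\tm_d^s(k,n)=\sigma(n,s)+1$.
\item[$(iii)$] If $\theta_0(\ell,r)\ge 1/(r+3)$, then $m_d^s(k,n)=\max\{\sigma(n,s),b(n,s)\}+1$ and $\tm_d^s(k,n)=\max\{\sigma(n,s),\tb(n,s)\}+1$.
\end{itemize}
\end{theorem}

By (\ref{theta}), part $(ii)$ applies whenever $r\ge\ell$, and hence whenever $s\le\lfloor n/k\rfloor-1$. It applies to every $s$ when $d=1$, since $1-(1-1/k)^{k-1}\ge5/9$. It also applies when $r\ge2$ and $d\le 0.7k$, since $1-e^{-0.3}>1/4$. Taking $p=1/2$ shows that $(iii)$ applies when $r=0$, when $r=1$ and $\ell\ge2$, and when $\ell$ is large in terms of $r$. In particular, both thresholds are determined exactly for all $s$ when $d\le0.7k$. In the cases covered by neither $(ii)$ nor $(iii)$ we obtain only the asymptotic value. All of these have $2\le r<\ell<0.3k$. We do not know a closed form for $\theta(\ell,r)$ in general.

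One might hope that cyclic barriers always suffice, or that the rainbow and ordinary thresholds are always equal. The first statement, in the form
\[
m_d^s(k,n)=\max\{\sigma(n,s),b(n,s)\}+o(n^\ell)\qquad\mbox{for } s=\lfloor n/k\rfloor,
\]
is Han's conjecture \cite{Han}. Both statements are false.

\begin{theorem}\label{examples}
Let $n$ be sufficiently large.
\begin{itemize}
\item[$(i)$] Han's conjecture fails for $k\ge23$, $d=k-3$, and $n\equiv2\pmod k$.
\item[$(ii)$] If $n\equiv9\pmod{24}$ and $s=(n-1)/8$, then
\[
m_6^s(8,n)={(n-13)/2\choose2}+1\quad\mbox{and}\quad \tm_6^s(8,n)={(n-11)/2\choose2}+1.
\]
\end{itemize}
\end{theorem}

As in \cite{LYY2,LWY}, we encode ${\cal F}$ by a $(k+1)$-graph $H$ on $X\cup[n]$, where $X=\{x_1,\ldots,x_s\}$ and $N_H(x_i)=F_i$. Every edge has one vertex in $X$ and $k$ vertices in $[n]$, and we call such a $(k+1)$-graph {\it $(1,k)$-partite}. Rainbow matchings for ${\cal F}$ correspond to matchings in $H$ that cover $X$. A set $Y\subseteq V(H)$ is {\it balanced} if $|Y\cap[n]|=k|Y\cap X|$.

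For a function $\psi$ on $V(H)$, write $\psi(Y)=\sum_{u\in Y}\psi(u)$. Suppose $\psi$ takes values, called {\it labels}, in a finite abelian group. A {\it solution} for $\psi$ is a pair $(M,R)$, where $M$ is a matching in $H$, $R$ is an $r$-subset of $[n]\setminus V(M)$, and
\[
\psi(V(M))+\psi(R)=\psi(V(H)).
\]
This notion adapts one of Keevash, Knox, and Mycroft \cite{KKM}. A matching covering $X$ gives a solution for every $\psi$. Our results follow from a converse that holds above the space barrier.

\begin{theorem}\label{general}
Let $0<\eta\le1/(4k)$ and let $n$ be sufficiently large in terms of $k$ and $\eta$. Let $H$ be a $(1,k)$-partite $(k+1)$-graph with classes $X,[n]$ such that $|X|=s$ and
\begin{equation}\label{deg}
\delta_d(N_H(x))>\sigma(n,s)\quad\mbox{for all } x\in X.
\end{equation}
Put $\delta=\min_{x\in X}\delta_d(N_H(x))/{n-d\choose\ell}$, and assume $\delta\ge2/5$ if $(\ell,r)=(1,0)$. Suppose no matching in $H$ covers $X$. Then $r<\ell$, and there are a finite abelian group $G$, a map $\psi:V(H)\to G$, and a probability measure $\mu$ on $G$ with support $S$ such that
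\begin{itemize}
\item[$(a)$] $0\in S$, and each element of $S$ is the label of at least $2k$ vertices of $[n]$;
\item[$(b)$] $\mu^{*\ell}(g)\ge\delta-\eta\ge1/(2k)$ for all $g\in G$;
\item[$(c)$] there is no solution for $\psi$.
\end{itemize}
\end{theorem}

We say that $H$ is {\it $\eps$-extremal} if some $s$-set $W\subseteq[n]$ meets all but at most $\eps n^{k+1}$ edges of $H$. Section 2 treats small $s$ and extremal hypergraphs. Section 3 builds an absorbing structure together with a labeling by an abelian group. Section 4 finds almost perfect matchings in non-extremal hypergraphs, using the equality case of the sharp Feige inequality \cite{CLZ,CSW}. We prove Theorem~\ref{general} in Section 5 and deduce the other results in Section 6.

\section{Hypergraphs close to the space barrier}

We begin with small $s$. The argument is a standard induction, as in \cite{HLS,LYY2}.

\begin{lemma}\label{small}
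There is $c_0=c_0(k)>0$ such that, if $s\le c_0n$ and $F_1,\ldots,F_s$ are $k$-graphs on $[n]$ with $\delta_d(F_i)>\sigma(n,s)$ for all $i$, then $\{F_1,\ldots,F_s\}$ admits a rainbow matching.
\end{lemma}

\pf The case $s=1$ is clear, so let $s\ge2$. Suppose some vertex $v$ lies in more than $ksn^{k-2}$ edges of some $F_i$. For $j\ne i$ we have
\[
\delta_d(F_j-v)>\sigma(n,s)-{n-d-1\choose\ell-1}=\sigma(n-1,s-1).
\]
By induction these $s-1$ $k$-graphs admit a rainbow matching. It covers fewer than $ks$ vertices, so some edge of $F_i$ containing $v$ avoids it, and we are done.

Now suppose all vertex degrees in all $F_i$ are at most $ksn^{k-2}$. Since $\sigma(n,s)\ge(s-1){n-d-s+1\choose\ell-1}$, each $F_i$ has at least $c'sn^{k-1}$ edges, for some $c'=c'(k)>0$. A set of at most $ks$ vertices meets at most $k^2s^2n^{k-2}$ of them. So a rainbow matching can be chosen greedily if $c_0<c'/k^2$. \qed

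\begin{lemma}[Daykin and H\"aggkvist \cite{DH}]\label{DH}
An $h$-partite $h$-graph with parts of size $m$ and minimum vertex degree at least $(1-1/h)m^{h-1}$ has a perfect matching.
\end{lemma}

The next proof follows the general plan of the extremal cases in \cite{LYY1,LWY}.

\begin{lemma}\label{close}
For every $c>0$ there is $\eps>0$ such that the following holds for large $n$. If $s\ge cn$, $(\ell,r)\ne(1,0)$, and $H$ is $\eps$-extremal and satisfies $(\ref{deg})$, then some matching in $H$ covers $X$.
\end{lemma}

\pf Implicit constants in this proof depend only on $c$ and $k$. Let $W$ be as in the definition, and let $U=[n]\setminus W$. A set has {\it type $j$} if it consists of one vertex of $X$, $j$ vertices of $W$, and $k-j$ vertices of $U$. It is {\it missing} if it is not an edge.

\begin{itemize}
\item[(A)] For $1\le j\le\ell$, only $O(\eps n^{k+1})$ sets of type $j$ are missing.
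\end{itemize}
Let $x\in X$ and $D\in{U\choose d}$. At most $\sigma(n,s)+n^{\ell-1}$ sets of positive type contain $D\cup\{x\}$. By (\ref{deg}), the number of missing ones is at most $n^{\ell-1}$ plus the number of edges of type $0$ containing $D\cup\{x\}$. Every set of type $j\le\ell$ contains such a set $D\cup\{x\}$. Summing over $x$ and $D$ gives the bound $n^k+2^k\eps n^{k+1}$.

\begin{itemize}
\item[(B)] Every $u\in V(H)$ lies in $\Omega(n^k)$ edges $e$ with $|(e\setminus\{u\})\cap W|\le1$.
\end{itemize}
Let $x\in X$ and $D\in{[n]\choose d}$ satisfy $u\in D\cup\{x\}$ and $D\setminus\{u\}\subseteq U$. There are $\Omega(n^d)$ such pairs. At most $\sigma(n,s)+n^{\ell-1}$ of the $\ell$-subsets of $[n]\setminus D$ meet $W$, and $\Omega(n^\ell)$ of them meet $W$ exactly once. By (\ref{deg}), $\Omega(n^\ell)$ members of $N_H(D\cup\{x\})$ therefore meet $W$ at most once. Summing over $x$ and $D$ gives (B).

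\medskip
Let $B$ be the set of vertices of $H$ lying in more than $\sqrt\eps n^k$ missing sets of type $1$. By (A), $|B|=O(\sqrt\eps n)$. Put $W'=W\setminus B$ and $t=|W\cap B|$. For a matching $M$, let
\[
q(M)=|W'\setminus V(M)|-|X\setminus V(M)|.
\]
Adding to $M$ an edge with $j$ vertices in $W'$ changes $q(M)$ by $1-j$. We build $M$ in three steps, using $O(\sqrt\eps n)$ edges in all.

First, let $n'=n-|W'|$. Since $n'-t=n-s$, every $x\in X$ satisfies
\[
\delta_d(N_H(x)-W')>\sigma(n,s)-{n-d\choose\ell}+{n'-d\choose\ell}=\sigma(n',t).
\]
By Lemma~\ref{small}, $H-W'$ has a matching $M$ of size $t$ (empty if $t=0$). It satisfies $q(M)=0$.

Second, use (B) to extend $M$ greedily until it covers $B$. Each new edge has at most one vertex in $W'$, so now $0\le q(M)\le|B|$.

Third, we arrange that $0\le q(M)\le r$. If $\ell\ge2$, then by (A) there are $\Omega(n^{k+1})$ edges of type $2$, and we add such edges greedily until $q(M)=0$. If $\ell=1$, then $r\ge1$. While $q(M)\ge2$, take an uncovered $x\in X$ and an uncovered $(k-1)$-subset of $[n]$ with exactly two vertices in $W$. Their union lies in at least $s$ edges, so it extends to an edge disjoint from $M$. Adding this edge lowers $q(M)$ by one or two. We stop with $q(M)\in\{0,1\}$.

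Put $s'=s-|M|\ge s/2$. There remain $s'$ vertices of $X$, $s'+q(M)$ vertices of $W$, and $(k-1)s'+r-q(M)$ vertices of $U$, none of them in $B$. From these choose $k+1$ disjoint sets of size $s'$: one in $X$, one in $W$, and $k-1$ in $U$. The edges meeting all these sets form a $(k+1)$-partite $(k+1)$-graph with minimum degree at least $(s')^k-\sqrt\eps n^k$. By Lemma~\ref{DH} it has a perfect matching. Together with $M$, this covers $X$. \qed

\section{Absorbing matching}

In Sections 3--5 we work with a sequence of hypergraphs $H$ for which $n\to\infty$, and asymptotic notation refers to this sequence. The next lemma is a form of the lattice-based absorbing method of Han \cite{Han,Han2}, which builds on \cite{RRS,KM,LM}. We obtain the partition by dependent random choice.

\begin{lemma}\label{absorbing}
Fix $c,\xi>0$. Consider a sequence of $(1,k)$-partite $(k+1)$-graphs $H$ with classes $X,[n]$, where $|X|\le n$ and $\delta_1(H)\ge cn^k$. After passing to a subsequence, there exist
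\begin{itemize}
\item a partition $P_0,P_1,\ldots,P_m$ of $V(H)$, with $m$ fixed, in which each of $P_1,\ldots,P_m$ lies in $X$ or in $[n]$,
\item a fixed abelian group $\Lambda$ and a map $\phi:V(H)\setminus P_0\to\Lambda$ with a fixed value on each of $P_1,\ldots,P_m$, and
\item a family $\cQ$ of disjoint sets $Q\subseteq V(H)$ such that each $H[Q]$ has a perfect matching,
\end{itemize}
with the following properties.
\begin{itemize}
\item[$(i)$] $|P_0|\le\xi n$, $|\bigcup\cQ|\le\xi n$, and $|P_j\setminus\bigcup\cQ|=\Omega(n)$ for $j\in[m]$.
\item[$(ii)$] All but $o(n^{k+1})$ edges $e$ of $H-P_0$ satisfy $\phi(e)=0$.
\item[$(iii)$] Let $Q^*$ be the union of all but $O(1)$ members of $\cQ$. If $Y\subseteq V(H)\setminus(P_0\cup Q^*)$, $|Y|=o(n)$, and $\phi(Y)=0$, then $H[Q^*\cup Y]$ has a perfect matching.
\end{itemize}
\end{lemma}

\pf Let $N=|V(H)|\le2n$. Choose an integer $p$ with $(1-c/2)^p\le\xi/20$, and let $\alpha=(\xi/(24p))^2$. Call a pair $\{u,v\}$ {\it weak} if $|N_H(u)\cap N_H(v)|<\alpha{N\choose k}$. Pick $k$-subsets $T_1,\ldots,T_p$ of $V(H)$ independently and uniformly, and let $A_j=\{u:T_j\cup\{u\}\in E(H)\}$. Each $A_j$ lies in $X$ or in $[n]$.

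A given vertex lies in $A_j$ with probability at least $c/2$, and a given weak pair does so with probability at most $\alpha$. By Markov's inequality we may fix the $T_j$ so that at most $\xi n/3$ vertices lie in no $A_j$, and at most $4p\alpha n^2$ weak pairs lie in some $A_j$. At most $8p\sqrt\alpha\,n=\xi n/3$ vertices belong to more than $\sqrt\alpha\,n$ of these pairs. Put them in $P_0$, together with the vertices lying in no $A_j$. Assign each remaining vertex to the first $A_j$ containing it, and move all classes of size less than $\xi n/(3p)=8\sqrt\alpha\,n$ to $P_0$. Then $|P_0|\le\xi n$. Call the surviving classes $P_1,\ldots,P_m$.

\medskip
\textbf{Claim 1.} For distinct $u,v\in P_j$ with $j\in[m]$, there are $\Omega(n^{2k+1})$ sets $C$ of size $2k+1$, avoiding $u$ and $v$, such that both $H[C\cup\{u\}]$ and $H[C\cup\{v\}]$ have perfect matchings.

There are at least $\sqrt\alpha\,n$ vertices $z\in P_j\setminus\{u,v\}$ such that neither $\{u,z\}$ nor $\{v,z\}$ is weak. For each of them, choose disjoint sets $T\in N_H(u)\cap N_H(z)$ and $T'\in N_H(v)\cap N_H(z)$ avoiding $u$ and $v$. Then $C=T\cup T'\cup\{z\}$ is as required. This proves Claim 1.

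\medskip
The {\it index} of a set $Y\subseteq V(H)\setminus P_0$ is the vector $(|Y\cap P_1|,\ldots,|Y\cap P_m|)$. Pass to a subsequence on which $m$ is fixed and, for each vector, the number of edges of $H-P_0$ with that index, divided by $n^{k+1}$, converges. Call the vector {\it robust} if the limit is positive. Let $L\subseteq\mathbb Z^m$ be the lattice generated by the robust vectors, and let $\Lambda=\mathbb Z^m/L$. Let $\phi$ map $P_j$ to the image of the $j$th unit vector. Then $(ii)$ holds.

Put $h=2(k+1)^2$, and let $K\subseteq V(H)\setminus P_0$ have robust index. An $h$-set $Q$ disjoint from $K$ is a {\it $K$-absorber} if both $H[Q]$ and $H[Q\cup K]$ have perfect matchings.

\medskip
\textbf{Claim 2.} There is a constant $\lambda>0$ such that each such $K$ has at least $\lambda n^h$ absorbers.

Choose an edge $e$ disjoint from $K$ with the same index; there are $\Omega(n^{k+1})$ choices. Write $K=\{u_0,\ldots,u_k\}$ and $e=\{v_0,\ldots,v_k\}$, with $u_i$ and $v_i$ in the same class. By Claim 1, choose disjoint sets $C_i$ for the pairs $u_i,v_i$, all avoiding $K\cup e$. Let $Q=e\cup C_0\cup\cdots\cup C_k$. The sets $C_i\cup\{v_i\}$ give a perfect matching of $H[Q]$. The edge $e$ and the sets $C_i\cup\{u_i\}$ give one of $H[Q\cup K]$. Each $Q$ arises a bounded number of times, which proves Claim 2.

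\medskip
Let $\tau>0$ be small in terms of all the constants above, and select each $h$-set independently with probability $\tau n^{1-h}$. By the inequalities of Chernoff and Markov, some outcome has at most $2^{h+1}\tau n$ selected sets, at most $4^{h+1}\tau^2n$ intersecting pairs among them, and at least $\lambda\tau n/2$ selected absorbers for every $K$. Discard the sets in intersecting pairs and those that span no perfect matching. Every $K$ keeps at least $\lambda\tau n/4$ absorbers. For each robust vector, greedily choose $\lfloor\tau n\rfloor$ {\it spare} edges with that index, disjoint from everything chosen so far. Let $\cQ$ consist of the remaining selected sets and the spare edges. As $\tau$ is small, $(i)$ holds.

Finally, let $Y$ be as in $(iii)$, so that its index lies in $L$. Fix a basis of $L$ and express each basis vector as an integer combination of robust vectors. This shows that the index of $Y$ is $\sum_{\bf v}a_{\bf v}{\bf v}$, where ${\bf v}$ runs over the robust vectors and the integers $a_{\bf v}$ are $O(|Y|)=o(n)$. For each negative $a_{\bf v}$, add to $Y$ the vertices of $|a_{\bf v}|$ spare edges of index ${\bf v}$ contained in $Q^*$. The enlarged set splits into $o(n)$ sets with robust indices. Absorb these by distinct members of $\cQ$ contained in $Q^*$, and cover every unused member contained in $Q^*$ by its own perfect matching. \qed

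\section{Fractional matchings and rounding}

The inequality in the next lemma is the sharp form of Feige's conjecture for identically distributed variables, see \cite{Fu,NW}. The equality case is due to Cao, Liu, and Zhang \cite{CLZ}. Both are also contained in the main theorem of Chi, Sun, and Wang \cite{CSW}.

\begin{lemma}\label{feige}
Let $0<y\le1/(\ell+1)$, and let $Y_1,\ldots,Y_\ell$ be independent copies of a nonnegative random variable $Y$ with $\mathbb EY\le y$. Then
\[
\mathbb P(Y_1+\cdots+Y_\ell\ge1)\le1-(1-y)^\ell,
\]
with equality only if $\mathbb P(Y=1)=y$ and $\mathbb P(Y=0)=1-y$.
\end{lemma}

\begin{lemma}\label{stable}
For all $c,\zeta>0$ there is $\rho_1>0$ with the following property. If $c\le y\le1/(\ell+1)$, $Y$ takes values in $[0,1]$, $\mathbb EY\le y$, and $\mathbb P(Y_1+\cdots+Y_\ell\ge1)\ge1-(1-y)^\ell-\rho_1$, then $\mathbb P(Y>1-\zeta)\ge y-\zeta$.
\end{lemma}

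\pf Otherwise take counterexamples with $\rho_1\to0$ for which $y$ converges, say to $y^*$, and the laws of $Y$ converge weakly. The event that the sum is at least $1$ is closed, so the limit law attains equality in Lemma~\ref{feige} at $y^*$. It therefore has mass $y^*$ at $1$. Hence $\liminf\mathbb P(Y>1-\zeta)\ge y^*$, a contradiction. \qed

A {\it fractional matching} in a hypergraph $J$ is a function $f:E(J)\to[0,1]$ with $\sum_{e\ni v}f(e)\le1$ for every vertex $v$. Its {\it size} is $\sum_ef(e)$. We use the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[Kahn \cite{Kahn}]\label{kahn}
For all $h\ge2$ and $\gamma>0$ there is $\alpha>0$ with the following property. If $f$ is a fractional matching in an $h$-graph $J$ and $\sum_{e\supseteq\{u,v\}}f(e)\le\alpha$ for all distinct $u,v$, then $\nu(J)\ge(1-\gamma)\sum_ef(e)$.
\end{lemma}

A version of the next lemma appears in \cite{CLZ}. We include the short proof.

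\begin{lemma}\label{cover}
Fix $h\ge2$, and let $J$ be an $h$-graph on $N\to\infty$ vertices. There is $w:V(J)\to[0,1]$ such that $w(V(J))\le\nu(J)+o(N)$ and all but $o(N^h)$ edges $e$ satisfy $w(e)\ge1$.
\end{lemma}

\pf Let $\kappa=N^{3/2-h}$. By Lemma~\ref{kahn}, a fractional matching with all values at most $\kappa$ has size at most $\nu(J)+o(N)$. By linear programming duality, there are nonnegative functions $w$ on $V(J)$ and $z$ on $E(J)$ such that $w(e)+z(e)\ge1$ for every edge $e$, and
\[
w(V(J))+\kappa\sum_ez(e)\le\nu(J)+o(N)\le N.
\]
At most $N^{h-1/4}$ edges have $z(e)>N^{-1/4}$. Now replace $w$ by $\min\{1,w/(1-N^{-1/4})\}$. \qed

The passage from covers to random variables in the next proof is that of Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov \cite{AFHRRS}.

\begin{lemma}\label{almost}
For all $c,\eps>0$ there is $\rho>0$ with the following property. Consider a sequence of hypergraphs $H$ that satisfy $(\ref{deg})$, have $s\ge cn$, and are not $\eps$-extremal. Delete at most $\rho n$ vertices, leaving classes $X'\subseteq X$ and $V'\subseteq[n]$ with $k|X'|\le|V'|$, and then delete $o(n^{k+1})$ edges. The resulting hypergraph $H'$ satisfies $\nu(H')=|X'|-o(n)$.
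\end{lemma}

\pf Choose $\zeta$ small in terms of $c,\eps,k$. Let $\rho_1$ be given by Lemma~\ref{stable} for $c/2$ and $\zeta$, and choose $\rho$ small in terms of $\rho_1$ and $\zeta$. Put $s'=|X'|$, $n'=|V'|$, and $y=s'/n'$. Then $c/2\le y\le1/k\le1/(\ell+1)$ and $y=s/n+O(\rho)$.

Suppose that $\nu(H')\le s'-4\gamma n$ along a subsequence, for some constant $\gamma>0$. Lemma~\ref{cover} gives $w:X'\cup V'\to[0,1]$ with $w(X')+w(V')\le s'-3\gamma n$ such that only $o(n^{k+1})$ edges of $H[X'\cup V']$ have weight less than $1$. Call these edges {\it light}. There is $X''\subseteq X'$ with $|X'\setminus X''|=o(n)$ whose vertices lie, uniformly, in $o(n^k)$ light edges.

Let $Z$ consist of $\lceil\gamma n\rceil$ vertices of $V'$ of least weight, and let $a$ be the largest weight in $Z$. Define
\[
f(v)=\max\{w(v)-a,0\}\quad(v\in V'),\qquad t(x)=1-w(x)-ka\quad(x\in X').
\]
Then $f$ vanishes on $Z$, and
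\begin{equation}\label{shift}
f(e)\ge t(x)\quad\mbox{for every edge $e\cup\{x\}$ of $H[X'\cup V']$ that is not light.}
\end{equation}
Since $n'\ge ks'$, we have $f(V')\le w(V')-kas'+|Z|$. On the other hand, $t(X')\ge w(V')+3\gamma n-kas'$. As $t\le1$, it follows that $t(X'')>f(V')$. Let $t_0=t(x_0)$ be the maximum of $t$ on $X''$. Then $t_0>0$ and
\begin{equation}\label{sandwich}
f(V')<t(X'')\le s't_0.
\end{equation}

Let $Y=\min\{1,f(v)/t_0\}$, where $v$ is uniform in $V'$. By (\ref{sandwich}), $\mathbb EY\le y$. By averaging, there is $D\in{Z\choose d}$ such that $D\cup\{x_0\}$ lies in only $o(n^\ell)$ light edges. By (\ref{deg}) and (\ref{shift}), at least $\sigma(n,s)-\rho n^\ell-o(n^\ell)$ of the $\ell$-subsets of $V'$ have $f$-weight at least $t_0$. Thus
\[
\mathbb P(Y_1+\cdots+Y_\ell\ge1)\ge1-(1-y)^\ell-\rho_1.
\]
By Lemma~\ref{stable}, there is a set $W_0\subseteq V'$ of size $\lceil s'-\zeta n'\rceil\le s$ on which $f>(1-\zeta)t_0$. In particular, $f(W_0)\ge(s'-2\zeta n)t_0$. Now (\ref{sandwich}) gives
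\[
f(V'\setminus W_0)\le2\zeta nt_0\qquad\mbox{and}\qquad\sum_{x\in X''}(t_0-t(x))\le2\zeta nt_0.
\]
Hence at most $4k\zeta n$ vertices $v\in V'\setminus W_0$ have $f(v)\ge t_0/(2k)$, and at most $4\zeta n$ vertices $x\in X''$ have $t(x)<t_0/2$. By (\ref{shift}), every edge of $H$ avoiding $W_0$ is light, or contains one of these vertices, a deleted vertex, or a vertex of $X'\setminus X''$. So fewer than $\eps n^{k+1}$ edges avoid $W_0$. Extending $W_0$ to an $s$-set shows that $H$ is $\eps$-extremal, a contradiction. \qed

\section{Proof of Theorem \ref{general}}

We need two elementary facts about abelian groups.

\begin{lemma}\label{group}
Let $G$ be an abelian group.
\begin{itemize}
\item[$(i)$] Let $S$ be a finite generating set of $G$ with $0\in S$. If $jS\ne G$, then $jS\subsetneq(j+1)S$ and $|jS|\ge j+1$.
\item[$(ii)$] If $G$ is finite, every finite sequence in $G$ has a subsequence with fewer than $|G|$ terms and the same sum.
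\end{itemize}
\end{lemma}

\pf If $jS=(j+1)S$, then the finite set $jS$ is invariant under translation by $S$, and hence by $G$, so $jS=G$. Applying this to $0,1,\ldots,j$ gives $(i)$. In a sequence with at least $|G|$ terms, two partial sums agree (counting the empty one), and the terms between them can be deleted. Repeating this gives $(ii)$. \qed

\noindent{\bf Proof of Theorem~\ref{general}.}
Suppose there is a sequence of counterexamples $H$ with $n\to\infty$. We pass to subsequences freely. By Lemma~\ref{small}, $s>c_0n$. So (\ref{deg}) gives $\delta_1(H)\ge c_1n^k$ for some $c_1=c_1(k)>0$.

There is $\eps=\eps(k)>0$ such that $H$ is not $\eps$-extremal. For $(\ell,r)\ne(1,0)$ this is Lemma~\ref{close}. For $(\ell,r)=(1,0)$ we have $\delta\ge2/5$ and $s\le n/3$. Thus, for any $s$-set $W\subseteq[n]$, each $(k-1)$-subset of $[n]\setminus W$ lies in at least $n/20$ edges of each $N_H(x)-W$, which suffices.

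Take $\rho$ from Lemma~\ref{almost} with $c=c_0$, and choose $\xi>0$ small in terms of $\rho,\eta,k$. Constants in $O(\xi)$ depend only on $k$.

\medskip
\textbf{Claim 1.} $r<\xi n$.

Suppose $r\ge\xi n$. Each $N_H(x)$ has at least $c_1n^k$ edges, so it has a matching of size at least $c_1n/k$. Choose each vertex of $[n]$ independently with probability $\xi/2$. By Chernoff's inequality, we obtain a set $Z$ with $|Z|\le\xi n$ that contains $\Omega(n)$ disjoint edges of every $N_H(x)$. As $ks\le n-|Z|$, Lemma~\ref{almost} gives a matching in $H-Z$ covering all but $o(n)$ vertices of $X$. These can be covered greedily using $Z$, a contradiction. This proves Claim 1.

\medskip
By Claim 1 and (\ref{deg}),
\begin{equation}\label{delta}
\delta\ge1-(1-1/k)^\ell-O(\xi)\ge1/k-O(\xi).
\end{equation}
Apply Lemma~\ref{absorbing} with $c_1$ and $\xi$. Let $g_0$ be the value of $\phi$ on some class $P_j\subseteq[n]$ with $j\ge1$. Define
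\[
\psi(v)=\phi(v)-g_0\quad(v\in[n]\setminus P_0),\qquad\psi(x)=\phi(x)+kg_0\quad(x\in X\setminus P_0).
\]
Then $\psi$ and $\phi$ agree on balanced subsets of $V(H)\setminus P_0$, and in particular on edges of $H-P_0$. Let $\mu$ be the law of $\psi(v)$ for uniform $v\in[n]\setminus P_0$. Let $S$ be its support, and let $G$ be the subgroup of $\Lambda$ generated by $S$. Property $(a)$ holds by Lemma~\ref{absorbing}$(i)$.

\medskip
\textbf{Claim 2.} $\psi(X\setminus P_0)$ lies in $G$, in the sense that $\psi(x)\in G$ for every $x\in X\setminus P_0$, and $\mu^{*\ell}(g)\ge\delta-O(\xi)$ for all $g\in G$.

Let $x\in X\setminus P_0$ and $g\in dS$. There are $\Omega(n^{d+1})$ sets $D\cup\{x'\}$ in which $x'$ is in the class of $x$ and $D$ is a $d$-subset of $[n]\setminus P_0$ with $\psi(D)=g$. By Lemma~\ref{absorbing}$(ii)$, one of them lies in only $o(n^\ell)$ edges of $H-P_0$ with nonzero label. It lies in at least $\delta{n-d\choose\ell}-\xi n^\ell$ edges of $H-P_0$ in total. Therefore
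\begin{equation}\label{walk}
\mu^{*\ell}(-\psi(x)-g)\ge\delta-O(\xi)>0\qquad\mbox{for all } g\in dS.
\end{equation}
In particular $\psi(x)\in G$, and it remains to show that $dS=G$.

If $\ell=1$, then $d\ge2$, and (\ref{walk}) gives $|dS|\le|S|$. So $2S=S$, and $S=G$ by Lemma~\ref{group}$(i)$. If $\ell\ge2$, then, since $\ell d\ge k-1$,
\[
(1-1/k)^{-\ell}>1+\frac{\ell}{k-1}\ge1+\frac1d.
\]
That is, $1-(1-1/k)^\ell>1/(d+1)$. As $\xi$ is small, (\ref{delta}) shows that each probability in (\ref{walk}) exceeds $1/(d+1)$. Hence $|dS|\le d$, and $dS=G$ by Lemma~\ref{group}$(i)$. This proves Claim 2.

\medskip
Claim 2 and (\ref{delta}) give $(b)$. In particular, $|G|\le2k$ and $\ell S=G$. Each $u\in P_0$ lies in at least $c_1n^k/2$ edges with no other vertex in $P_0$. Choose $\psi(u)\in G$ so that at least $c_1n^k/(4k)$ of these edges have label $0$. Now $\psi$ is defined on all of $V(H)$.

\medskip
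\textbf{Claim 3.} There is a solution $(M_0,R)$ for $\psi$ such that $|M_0|<2k$ and $V(M_0)\cup R$ meets only $O(1)$ members of $\cQ$.

Suppose $r\ge\ell$. Working in $[n]\setminus\bigcup\cQ$, set aside $\ell$ vertices with each label in $S$, and then pick any $r-\ell$ other vertices. As $\ell S=G$, we can add $\ell$ of the vertices set aside to obtain an $r$-set $R$ with $\psi(R)=\psi(V(H))$. Take $M_0=\emptyset$.

Suppose $r<\ell$. Since $H$ is a counterexample and $(a)$ and $(b)$ hold, there is a solution $(M_0,R)$. By Lemma~\ref{group}$(ii)$ we may assume $|M_0|<|G|$, and then $V(M_0)\cup R$ has bounded size. This proves Claim 3.

\medskip
Discard the members of $\cQ$ that meet $V(M_0)\cup R$. By Lemma~\ref{group}$(ii)$, we can discard fewer than $|G|$ further members so that the union $Q^*$ of the rest satisfies $\psi(Q^*)=0$. Greedily choose a matching $M_1$ of at most $\xi n$ edges with label $0$ that avoids $Q^*\cup V(M_0)\cup R$ and covers the rest of $P_0$. This is possible because only $O(\xi n)$ vertices have to be avoided at each step.

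Obtain $H'$ from $H$ by deleting $Q^*\cup R\cup V(M_0\cup M_1)$, and then all edges with nonzero label. At most $\rho n$ vertices are deleted, and $V(H')$ is balanced and disjoint from $P_0$. By Lemma~\ref{absorbing}$(ii)$, the second step deletes $o(n^{k+1})$ edges. By Lemma~\ref{almost}, $H'$ has a matching $M_2$ that leaves uncovered a balanced set $Y$ of size $o(n)$. Since $Q^*$ and all edges of $M_1\cup M_2$ have label $0$,
\[
\phi(Y)=\psi(Y)=\psi(V(H))-\psi(R)-\psi(V(M_0))=0.
\]
By Lemma~\ref{absorbing}$(iii)$, $H[Q^*\cup Y]$ has a perfect matching. Together with $M_0\cup M_1\cup M_2$ it covers $X$, a contradiction. \qed

\section{Proofs of Theorems \ref{perfect}, \ref{main}, and \ref{examples}}

We first verify (\ref{theta}). Let $(G,\mu)$ be as in the definition of $\theta(\ell,r)$, with $\mu^{*\ell}$ positive everywhere. After a translation we may assume $0\in S$. Since $\ell S=G\ne rS$, we have $r<\ell$. Lemma~\ref{group}$(i)$ gives $|G|>|rS|\ge r+1$, so some value of $\mu^{*\ell}$ is at most $1/(r+2)$. This proves (\ref{theta}). Note also that $\theta(\ell,0)=\theta_0(\ell,0)=1/2$.

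\medskip
\noindent{\bf Proof of Theorem~\ref{main}.}
The space and cyclic barriers give the lower bounds in $(ii)$ and $(iii)$. The space barrier also gives the first term in $(i)$, since
\[
\sigma(n,s)=\big(1-(1-s/n)^\ell+O(1/n)\big){n-d\choose\ell}
\]
uniformly in $s$. For the second term we may assume $r<\ell$. Fix $(G,\mu)$ as above, and take $g^*\in G\setminus rS$. Choose $\psi:[n]\to S$ so that each $g\in S$ is used $\mu(g)n+O(1)$ times. As $\ell S=G$, we can change the labels of $\ell$ vertices, within $S$, so that $\psi([n])=g^*$. Let $F$ consist of the $k$-sets with label $0$. A matching of size $s$ in $F$ would leave $r$ vertices whose labels sum to $g^*$, which is impossible. Every $d$-set $D$ has degree $(\mu^{*\ell}(-\psi(D))+o(1)){n-d\choose\ell}$ in $F$. This gives the lower bound in $(i)$. Taking all $a_i=0$ and $|A|=pn+O(1)$ shows in the same way that, for fixed $r$,
\begin{equation}\label{cyc}
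\tb(n,s)\ge b(n,s)\ge(\theta_0(\ell,r)-o(1)){n-d\choose\ell}.
\end{equation}

For the upper bounds, let $\eta>0$ be small. Suppose ${\cal F}$ admits no rainbow matching and the associated $(k+1)$-graph $H$ satisfies the hypotheses of Theorem~\ref{general}. Then $r<\ell$, and we obtain $G,\psi,\mu,S$. If $\psi(V(H))\in rS$, then $(a)$ provides a solution with $M=\emptyset$. So
\begin{equation}\label{miss}
\psi(V(H))\notin rS,\qquad\mbox{and hence}\qquad\theta(\ell,r)\ge\delta-\eta.
\end{equation}

If $\delta\ge\max\{1-(1-s/n)^\ell,\theta(\ell,r)\}+2\eta$, then the hypotheses of Theorem~\ref{general} hold for large $n$ and (\ref{miss}) is violated. This proves $(i)$.

Under the assumption of $(ii)$ we have $(\ell,r)\ne(1,0)$. If (\ref{deg}) holds and there is no rainbow matching, then $r<\ell$, so $\delta\ge1-(1-1/k)^\ell-o(1)$. There are only finitely many $r<\ell$, so this contradicts (\ref{miss}) for small $\eta$. This proves $(ii)$.

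For $(iii)$, note that $r<\ell$ by (\ref{theta}). Suppose ${\cal F}$ admits no rainbow matching and $\delta_d(F_i)>\max\{\sigma(n,s),b(n,s)\}$ for all $i$. It suffices to show that ${\cal F}$ is contained, member by member, in a cyclic barrier, and in a pure one if all $F_i$ are equal. By (\ref{cyc}), Theorem~\ref{general} applies and gives $\mu^{*\ell}(g)\ge\theta_0(\ell,r)-2\eta$ for all $g\in G$.

If $r=0$, this yields $|G|\le2$. If $r\ge1$, it yields $|G|\le r+3$. Suppose $r\ge1$ and $|G|=r+3$. Then $\mu^{*\ell}$ is within $O(\eta)$ of the uniform measure, so the nontrivial Fourier coefficients of $\mu$ are $O(\eta^{1/\ell})$. For small $\eta$ this forces $S=G$, contradicting (\ref{miss}). So $|G|\le r+2$ in all cases.

As $\ell S=G$ and $rS\ne G$, Lemma~\ref{group}$(i)$ now gives $|G|=r+2$ and $|S|=2$. We may therefore assume $G=\mathbb Z_{r+2}$ and $S=\{0,1\}$. Then $rS=G\setminus\{-1\}$, and $\psi(V(H))=-1$ by (\ref{miss}).

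If some edge $e$ of $H$ had $\psi(e)\ne0$, then $\psi(V(H))-\psi(e)\in rS$, and $(a)$ would give a solution $(\{e\},R)$. Suppose some $v\in[n]$ had a label $j\in\{2,\ldots,r+1\}$. Then $v$, together with $r+1-j$ vertices of label $1$ and $j-2$ vertices of label $0$, would form a set $R$ such that $(\emptyset,R)$ is a solution. Hence all edges have label $0$, and on $[n]$ the map $\psi$ is the indicator function of a set $A$. With $a_i=-\psi(x_i)$ we obtain $F_i\subseteq\cB(A,a_i)$ and $|A|-\sum_ia_i\equiv-1\pmod{r+2}$. If all $F_i$ are equal, then so are all $a_i$. \qed

In the remaining proofs we may assume that both $A$ and $[n]\setminus A$ have at least $d+1$ vertices, since otherwise some member of the cyclic barrier has minimum $d$-degree $O(n^{\ell-1})$. Indeed, if the smaller side is empty, then each member is complete or empty, and not all are complete. If it is nonempty, consider two $d$-sets meeting it in zero vertices and in one vertex. For one of them, every edge containing it uses a further vertex of the smaller side.

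\medskip
\noindent{\bf Proof of Theorem~\ref{perfect}.}
The statement on vertex degrees follows from Theorem~\ref{main}$(ii)$. By Theorem~\ref{main}$(iii)$, it remains to show that $\tb(n,s)\le b(n,s)$ when $r=0$. Take a cyclic barrier attaining $\tb(n,s)$. We may assume that both parities occur among the $a_i$. Put $a=|A|$.

Given an $(n-d)$-set with $i$ marked elements, let $p(i,j)$ count its $\ell$-subsets whose number of marked elements is congruent to $j$ modulo $2$. Then
\[
\delta_d(\cB(A,j))=\min_{0\le u\le d}p(a-u,j-u),\qquad
\tb(n,s)=\min_{\substack{a-d\le i\le a\\ j\in\{0,1\}}}p(i,j)\le\frac12{n-d\choose\ell}.
\]
If $a$ or $s$ is odd, choose $j$ such that $a-sj$ is odd. Then $s$ copies of $\cB(A,j)$ form a pure barrier with minimum $d$-degree at least $\tb(n,s)$.

If $a$ and $s$ are even, let $|A'|=a+1$ and choose $j$ with $p(a+1,j)\ge\frac12{n-d\choose\ell}$. As $a+1-sj$ is odd, $s$ copies of $\cB(A',j)$ form a pure barrier. Its minimum $d$-degree is $\min_{0\le u\le d}p(a+1-u,j-u)\ge\tb(n,s)$. \qed

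\noindent{\bf Proof of Theorem~\ref{examples}.}
In $(i)$ we have $(\ell,r)=(3,2)$. In any $\cB(A,a)$, some $d$-set extends only by triples inside $A$, and another only by triples outside $A$. So $b(n,s)\le(1/8+o(1)){n-d\choose3}$. The same bound holds for $\sigma(n,s)$, since $1-(1-1/k)^3<1/8$ for $k\ge23$.

Now let $G=\mathbb Z_6$, $\mu(0)=\mu(3)=6/19$, and $\mu(1)=7/19$. Then $S=\{0,1,3\}$ and $5\notin2S$. The values of $19^3\mu^{*3}$ at $0,1,\ldots,5$ are
\[
864,\quad1512,\quad882,\quad1207,\quad1512,\quad882.
\]
Thus $\theta(3,2)\ge864/6859>1/8$, and $(i)$ follows from Theorem~\ref{main}$(i)$.

In $(ii)$ we have $(\ell,r)=(2,1)$, so Theorem~\ref{main}$(iii)$ applies. Write $n=24t+9$, so that $s=3t+1$. Let $j\in\{0,1,2\}$ and $u=|A|-j$. In $\cB(A,j)$, a $6$-set with $j$ vertices in $A$ has degree ${n-6-u\choose2}$, and a $6$-set with $j+4$ vertices in $A$ has degree ${u-4\choose2}$. Hence
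\[
\delta_6(\cB(A,j))\le{\min\{n-6-u,\,u-4\}\choose2}.
\]
Equality holds when $u=n/2+O(1)$. Indeed, the two kinds of $6$-set above have the least degree among those extending by pairs outside $A$ and inside $A$, respectively, and all other $6$-sets have degree $(1/4+o(1))n^2$.

The minimum of $n-6-u$ and $u-4$ equals $12t-1$ for $u\in\{12t+3,12t+4\}$, equals $12t-2$ for $u\in\{12t+2,12t+5\}$, and is smaller otherwise. Since $s\equiv1\pmod3$, the pure barriers are those with $u\equiv2\pmod3$. So $b(n,s)={12t-2\choose2}$. On the other hand, taking $|A|=12t+4$, $a_1=a_2=1$, and $a_i=0$ for $i\ge3$ gives a cyclic barrier. So $\tb(n,s)={12t-1\choose2}$. Finally, $\sigma(n,s)=(15/64+o(1)){n\choose2}$ is smaller than both. \qed

\begin{thebibliography}{99}

\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and B. Sudakov, Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels, {\it J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

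\bibitem{CLZ} M. Cao, H. Liu, and H. Zhang, A near-optimal linear range for the Erd\H{o}s matching conjecture, arXiv:2608.19118.

\bibitem{CGHW} Y. Chang, H. Ge, J. Han, and G. Wang, Matching of given sizes in hypergraphs, arXiv:2106.16068.

\bibitem{CHWW} Y. Cheng, J. Han, B. Wang, and G. Wang, Rainbow spanning structures in graph and hypergraph systems, {\it Forum Math. Sigma} 11 (2023).

\bibitem{CSW} C. Chi, S. Sun, and Y. Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203.

\bibitem{DH} D. E. Daykin and R. H\"aggkvist, Degrees giving independent edges in a hypergraph, {\it Bull. Austral. Math. Soc.} 23 (1981), 103--109.

\bibitem{FLMW} P. Frankl, H. Lu, J. Ma, and Y. Wu, Towards the Erd\H{o}s matching conjecture for 4-uniform hypergraphs: stability and applications, arXiv:2602.19230.

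\bibitem{Fu} Fu, Han, Wang, Yan, Zhang, and Zhou, Sharp small-deviation inequalities for sums of independent nonnegative random variables, arXiv:2607.23980.

\bibitem{Han} J. Han, Near perfect matchings in $k$-uniform hypergraphs II, arXiv:1507.02362.

\bibitem{Han2} J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, {\it Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{HLWY} J. Han, H. Lu, B. Wang, and F. Yuan, Exact minimum $d$-degree thresholds for hypergraph perfect matchings, arXiv:2608.21347.

\bibitem{HLS} H. Huang, P. Loh, and B. Sudakov, The size of a hypergraph and its matching number, {\it Combin. Probab. Comput.} 21 (2012).

\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, {\it Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{KKM} P. Keevash, F. Knox, and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, {\it Adv. Math.} 269 (2015).

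\bibitem{KM} P. Keevash and R. Mycroft, A geometric theory for hypergraph matching, {\it Mem. Amer. Math. Soc.} 233 (2015).

\bibitem{Kh3} I. Khan, Perfect matchings in 3-uniform hypergraphs with large vertex degree, {\it SIAM J. Discrete Math.} 27 (2013).

\bibitem{Kh4} I. Khan, Perfect matchings in 4-uniform hypergraphs, {\it J. Combin. Theory Ser. B} 116 (2016).

\bibitem{KOTo} D. K\"uhn, D. Osthus, and T. Townsend, Fractional and integer matchings in uniform hypergraphs, {\it European J. Combin.} 38 (2014).

\bibitem{KOT} D. K\"uhn, D. Osthus, and A. Treglown, Matchings in 3-uniform hypergraphs, {\it J. Combin. Theory Ser. B} 103 (2013).

\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, {\it Graphs Combin.} 31 (2015).

\bibitem{LWY} H. Lu, Y. Wang, and X. Yu, Rainbow perfect matchings for 4-uniform hypergraphs, arXiv:2105.08608.

\bibitem{LWY2} H. Lu, Y. Wang, and X. Yu, Co-degree threshold for rainbow perfect matchings in uniform hypergraphs, arXiv:2111.00372.

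\bibitem{LYY1} H. Lu, X. Yu, and X. Yuan, Nearly perfect matchings in uniform hypergraphs, {\it SIAM J. Discrete Math.} 35 (2021).

\bibitem{LYY2} H. Lu, X. Yu, and X. Yuan, Rainbow matchings for 3-uniform hypergraphs, arXiv:2004.12558.

\bibitem{NW} Z. Nie and J. Wei, On Feige's conjecture, arXiv:2607.24528.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, {\it J. Combin. Theory Ser. A} 116 (2009).

\bibitem{TZ} A. Treglown and Y. Zhao, Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II, {\it J. Combin. Theory Ser. A} 120 (2013).

\bibitem{You} J. You, Minimum $\ell$-degree thresholds for rainbow perfect matching in $k$-uniform hypergraphs, arXiv:2306.09796.

\end{thebibliography}

\end{document}
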